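\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\om}{\omega}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\rRe}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{On eigenfunction expansion for Hamilton equations\\ with indefinite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
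\maketitle

\begin{abstract}
We prove eigenfunction expansions for linear Hamilton systems of Klein--Gordon type in $\R^n$ with bounded matrix coefficients. Nothing is assumed about decay of the coefficients, threshold resonances or embedded eigenvalues, and the energy may be indefinite. Our main result concerns the linearization at a soliton moving with any velocity. It gives a necessary and sufficient condition for the expansion, a formula for the eigenfunctions, and the optimal weight. In dimension one the expansion converges at every point outside two null families of light rays. With gyroscopic forces the ordinary expansion can fail, and we show that it holds as a finite part integral.
\end{abstract}

\section{Introduction}

We study the linear Hamilton equations
\begin{equation}\label{Ham}
\dot X(t)=AX(t),\qquad A=JB,\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
B=\begin{pmatrix}S&-G\\G&1\end{pmatrix}
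\end{equation}
for $X=(\psi,\pi)$ with $\psi,\pi:\R^n\to\C^N$. Here
$$
S=-\Delta+Q(x),\qquad G=v\cdot\nabla+i\Omega(x),\qquad v\in\R^n,\quad |v|<1,
$$
and $Q\in L^\infty$, $\Omega\in W^{1,\infty}$ are Hermitian matrix functions. The phase space is $\cV=H^1\oplus L^2$. The energy $\langle BX,X\rangle$ is the quadratic form
\begin{equation}\label{en}
[X,X]=\|\pi+G\psi\|_{L^2}^2+\langle L\psi,\psi\rangle,\qquad L:=S+G^2 .
\end{equation}
The operator $L$ is elliptic, bounded below, and selfadjoint on $H^2$. The case $\Omega=0$ is the linearization of a relativistic wave equation at a soliton of velocity $v$. The gyroscopic term $\Omega$ appears for standing waves and for electric fields. Expansions in the eigenfunctions of Hamilton generators are used to compute the Fermi Golden Rule in the theory of asymptotic stability \cite{BS,KK11}.

A.~Komech and E.~Kopylova \cite{KK14} justified the expansion for the Ginzburg--Landau kink at rest. There $n=N=1$, $v=0$, $\Omega=0$, and $Q-m^2$ is smooth and decays exponentially. They restricted the equation to odd states, where the energy is positive definite, and assumed that $m^2$ is neither an eigenvalue nor a resonance of $S$. Their main theorem states that the integrals over $|\om|\le M$ converge to the solution in the energy norm, and that each of them converges absolutely in $L^2$ with the weight $\langle x\rangle^{-s}$, $s>1$.

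We replace all these hypotheses by one:
\begin{equation}\label{P}
\textbf{Condition P}_{\bf ess}\qquad\qquad \sigma_{\rm ess}(L)\subset(0,\infty).
\end{equation}
It means that the part of $\sigma(L)$ in $(-\infty,0]$ consists of finitely many eigenvalues of finite total multiplicity $\kappa$. We obtain the following results.
\medskip

\noindent$\bullet$ Our main result is Theorem \ref{tmain}. For $\Omega=0$ and all $n,N,v,Q$, condition \eqref{P} is \emph{necessary and sufficient} for the expansion
\begin{equation}\label{exp}
X(t)=X_d(t)+\int_\Sigma e^{-i\om(\xi)t}\,C(\xi)\,a_\xi\,d\mu(\xi)
\end{equation}
in the energy norm. Here $X_d(t)$ lies in a space of dimension $2\kappa$. The eigenfunctions $a_\xi$ of $A$ are given by an explicit formula in terms of the eigenfunctions of $L$, and $\mu$ is the spectral measure of $L$ taken twice.
\smallskip

\noindent$\bullet$ The truncated integrals converge absolutely with the weight $\langle x\rangle^{-s}$ for $s>n/2$. This range is optimal for \emph{every} admissible potential and velocity. In the setting of \cite{KK14} it improves $s>1$ to $s>1/2$.
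\smallskip

\noindent$\bullet$ For $n=1$, $\Omega=0$ and any data of finite energy, we determine the set of points $(t,x)$ where \eqref{exp} diverges. It consists of two null families of light rays (Theorem \ref{tpoint}).
\smallskip

\noindent$\bullet$ For $\Omega\ne0$ the expansion \eqref{exp} can fail under condition \eqref{P}, even for smooth coefficients that tend exponentially to constants (Appendix B). However, it always holds if the integral is regularized at no more than $\kappa$ real frequencies (Theorem \ref{tfp}).
\medskip

Our method has three parts. First, we reduce $A$ to a selfadjoint operator by a version of the Krein transformation that allows indefinite and degenerate energy. Second, for $\Omega=0$ we prove that the Lorentz transformation is an isomorphism of the whole energy space. Only the gap \eqref{P} is used for this. Third, we construct the eigenfunctions as kernels of Hilbert--Schmidt operators. This is the classical method for selfadjoint operators \cite{Ber,Sim}. It replaces the limiting absorption principle and the pseudodifferential calculus of \cite{KK14}.

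The closest earlier results are the following. The parity restriction was removed in \cite{KK15}, where $B\ge0$ may have a kernel. The expansion there is still for $v=0$, under the nonresonance condition, and with $s>1$. G.~Chen and J.~L\"uhrmann \cite{CL} developed the distorted Fourier theory for the moving sine-Gordon kink, including its threshold resonances. They point out that their arguments apply to other moving solitons on the line. Their construction uses the scattering solutions of a localized potential, and it yields decay estimates, which cannot hold in our generality. For recent work on the Fermi Golden Rule at moving kinks see \cite{CLY}.

The comparison of energies on slanted hyperplanes was used by G.~Chen \cite{Ch} for wave equations with decaying potentials in $\R^3$. The discrete modes of moving Klein--Gordon solitons, and the coercivity of the energy modulo these modes, were studied by R.~C\^ote and Y.~Martel \cite{CM} and by G.~Chen and J.~Jendrej \cite{CJ} for exponentially decaying potentials.

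The spectral function of a selfadjoint operator in a Pontryagin space, and its critical points, are due to M.~Krein and H.~Langer \cite{KL,Lan}. The structure of Hamilton flows of finite Morse index is described by Z.~Lin and C.~Zeng \cite{LZ}. Proposition \ref{pspec} below is a case of the Krein--Langer calculus, in the factorized form of M.~Kaltenb\"ack and R.~Pruckner \cite{KP}. We include a proof because our form may be degenerate. In the scattering theory of C.~G\'erard \cite{Ger}, critical points in the essential spectrum are excluded by the hypotheses. Theorem \ref{tfp} allows them. Finally, for scalar Schr\"odinger operators the equiconvergence with the Fourier integral, uniformly on the line, is due to V.~Il'in \cite{Il}. Lemma \ref{lequi} is an analogue for $A$.

Section 2 contains the spectral representation, and Section 3 the Lorentz transformation. The eigenfunctions are constructed in Section 4, and the expansions are proved in Section 5. Sections 6 and 7 treat the pointwise convergence and the symplectic normalization. Appendix A shows that \eqref{P} is necessary, and Appendix B contains the counterexample.

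\section{Spectral representation}

Scalar products are linear in the first argument. The letter $c$ denotes various positive constants, and $\|X\|$ is the norm in $\cV$.

\subsection{Generalized solutions}

For $\Omega=0$ and $Q=1$, the Fourier transform shows that $A$ generates a group in $\cV$, with $D(A)=H^2\oplus H^1$. The general case is a bounded perturbation of this one. Hence \eqref{Ham} has the unique mild solution $X(t)=U(t)X(0)$, where $U(t)=e^{At}$. Its first component satisfies
\begin{equation}\label{second}
\ddot\psi-2G\dot\psi+L\psi=0 .
\end{equation}
The group preserves the form $[\cdot,\cdot]$, since $[AX,X]=\langle JBX,BX\rangle$ is purely imaginary for $X\in D(A)$. Thus $\cA:=iA$ is symmetric with respect to this form.

Let \eqref{P} hold, and let $y_1,\dots,y_\kappa$ be the orthonormal eigenfunctions of $L$ with eigenvalues $\lambda_j\le0$. The operator $L$ is positive definite on their orthogonal complement. Together with ellipticity this gives
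\begin{equation}\label{coer}
\|X\|^2\le c\,[X,X]+c'\sum_{j=1}^\kappa|\langle\psi,y_j\rangle|^2 .
\end{equation}
In particular, a subspace on which the energy is nonpositive has dimension at most $\kappa$.

\subsection{Krein transformation}

We use Naimark's form of the Pontryagin theorem \cite{Nai}: \emph{commuting unitary operators in a Pontryagin space with $k$ negative squares have a common invariant nonpositive subspace of dimension $k$.}

The null space $\cK=\{(y,-Gy):Ly=0\}$ of the energy form is invariant. By \eqref{en} and \eqref{coer}, $\cV/\cK$ is a Pontryagin space with $\kappa-\dim\cK$ negative squares. Hence $U(t)$ has an invariant nonpositive subspace $\cN\supset\cK$ of dimension $\kappa$. It lies in $D(A)$, being finite dimensional. Let $q$ be the monic characteristic polynomial of $\cA|_\cN$. Fix $\beta>0$ so large that $\pm i\beta\notin\sigma(\cA)$, and set
$$
p(\om)=q(\om)\overline{q(\bar\om)},\qquad p_0(\om)=(\om^2+\beta^2)^\kappa,\qquad r=p/p_0 .
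$$
Then $r\ge0$ on $\R$ and $r(\infty)=1$.

\begin{lemma}\label{lKr}
Let \eqref{P} hold. There are a selfadjoint operator $H$ in a separable Hilbert space $\cH$ and bounded operators $T:\cH\to\cV$, $T^+:\cV\to\cH$ such that
\begin{equation}\label{TT}
U(t)T=Te^{-iHt},\quad [TF,X]=(F,T^+X)_\cH,\quad TT^+=r(\cA),\quad T^+T=r(H).
\end{equation}
\end{lemma}

\begin{proof}
The subspace $\cM=\{X:[X,\cN]=0\}$ is closed and invariant. If $X\in\cM$ and $[X,X]\le0$, then $\cN+\C X$ is nonpositive. Hence $X\in\cN$, and so $[X,X]=0$. Thus the form is nonnegative on $\cM$, with null space $\cM\cap\cN$.

By \eqref{coer}, the Gram operator of the form on $\cM$ is a finite rank perturbation of a positive definite operator. It is therefore positive definite on the orthogonal complement of its kernel. So the form makes $\cH=\cM/(\cM\cap\cN)$ a Hilbert space, whose norm is equivalent to the quotient norm. The group $U(t)$ induces a continuous unitary group $e^{-iHt}$ in $\cH$.

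Put $r_1(\om)=q(\om)(\om-i\beta)^{-\kappa}$ and $r_2(\om)=\overline{r_1(\bar\om)}$. The bounded operators $r_1(\cA)$ and $r_2(\cA)$ commute with $U(t)$ and are adjoint with respect to the form. The first vanishes on $\cN$, so the second maps $\cV$ into $\cM$. Denote the class of $X\in\cM$ by $\hat X$, and define
$$
T\hat X=r_1(\cA)X,\qquad T^+Y=\widehat{r_2(\cA)Y}.
$$
The first three identities \eqref{TT} follow at once. The last one holds because the resolvents of $\cA$ at $\pm i\beta$, which are Laplace transforms of the group, induce those of $H$.
\end{proof}

\subsection{Spectral resolution}

Let $\om_k$ be the distinct zeros of $p$ and $d_k$ their multiplicities, so that $\sum d_k=2\kappa$. At most $\kappa$ of them are real. Each real one is an eigenvalue of $\cA$ with an eigenvector of nonpositive energy. For real $\om_k$ let $\chi_k$ be the indicators of disjoint bounded intervals centered at $\om_k$. For the other $k$ put $\chi_k=0$. Define
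\begin{equation}\label{fp}
\{e^{-i\om t}\}:=e^{-i\om t}-\sum_k\chi_k(\om)\,e^{-i\om_kt}\sum_{j<d_k}\frac{(-it)^j(\om-\om_k)^j}{j!},\qquad\om\in\R .
\end{equation}
Set $h_t(\om)=\{e^{-i\om t}\}/r(\om)$ if $r(\om)\ne0$, and $h_t(\om)=0$ otherwise. This function is bounded on $\R$ for each $t$.

\begin{pro}\label{pspec}
Let \eqref{P} hold. Then for every $X(0)\in\cV$
\begin{equation}\label{srep}
X(t)=\sum_k e^{-i\om_kt}Y_k(t)+Th_t(H)T^+X(0).
\end{equation}
Here $Y_k(t)$ is a polynomial of degree at most $d_k$, whose coefficients in $\cV$ are bounded linear functions of $X(0)$.
\end{pro}

\begin{proof}
For $\kappa=0$ this is \eqref{TT}, so let $\kappa\ge1$. Let $P_t(\om)$ be the polynomial of degree less than $2\kappa$ that interpolates $p_0(\om)e^{-i\om t}$ at the zeros of $p$, with multiplicities. Put
$$
\rho_t=P_t/p_0,\qquad g_t=(e^{-i\om t}-\rho_t)/r=(p_0e^{-i\om t}-P_t)/p .
$$
The function $g_t$ is entire in $\om$. The polynomial $(i\partial_t-\om)P_t=-p\,(i\partial_t-\om)g_t$ is divisible by $p$ and has degree at most $2\kappa$. Hence, for some smooth function $\alpha(t)$,
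$$
(i\partial_t-\om)g_t=\alpha(t),\qquad (i\partial_t-\om)\rho_t=-\alpha(t)r .
$$
Moreover, $P_0=p_0-p$, so $g_0=1$ and $\rho_0=1-r$. Solving the equation for $g_t$ and using \eqref{TT}, we get
$$
Tg_t(H)T^+=r(\cA)\Big[U(t)-i\int_0^t\alpha(t')U(t-t')\,dt'\Big].
$$
Therefore $\rho_t(\cA)+Tg_t(H)T^+$ is annihilated by $i\partial_t-\cA$ on $D(A)$ and equals $1$ at $t=0$. By uniqueness,
\begin{equation}\label{Urho}
U(t)=\rho_t(\cA)+Tg_t(H)T^+ .
\end{equation}
The Hermite interpolation formula reads
$$
\rho_t=\sum_k\sum_{j<d_k}e^{-i\om_kt}\frac{(-it)^j}{j!}\rho_{kj},\qquad
\rho_{kj}(\om)=\delta_{kl}(\om-\om_k)^j+O(|\om-\om_l|^{d_l}),\quad\om\to\om_l ,
$$
with rational functions $\rho_{kj}$ whose denominator is $p_0$. So for real $\om$ with $r(\om)\neq0$,
$$
g_t-h_t=\sum_k\sum_{j<d_k}e^{-i\om_kt}\frac{(-it)^j}{j!}\cdot\frac{\chi_k(\om)(\om-\om_k)^j-\rho_{kj}(\om)}{r(\om)},
$$
and the last quotients are bounded. At a real zero of $r$, l'H\^opital's rule expresses $g_t$ as a linear combination of the functions $t^je^{-i\om_kt}$ with $j\le d_k$. Substituting into \eqref{Urho}, we obtain \eqref{srep}.
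\end{proof}

\section{Application to moving solitons}

\subsection{Linearization and spectral condition}

Let $s_v(x-vt)$ be a bounded traveling wave of the system
$$
\ddot\Psi=\Delta\Psi-\nabla\mathcal U(\Psi),\qquad \Psi\in\R^N,\quad \mathcal U\in C^2 .
$$
In the moving frame the linearized equation is \eqref{Ham} with $\Omega=0$ and $Q=\mathcal U''(s_v)$. In this case
$$
L=-\Delta+(v\cdot\nabla)^2+Q .
$$
By Weyl's theorem, \eqref{P} holds whenever $Q(x)\ge\delta>0$ for large $|x|$. This covers all kinks joining nondegenerate minima of $\mathcal U$, with equal or different masses. It also covers all solitons that tend to such a minimum at infinity, whether stable or not.

For a standing wave $e^{i\theta t}s(x)$ of a $U(1)$-invariant equation, the linearization in the rotating frame has a constant matrix $\Omega$ with $\Omega^2=\theta^2$. Then \eqref{P} holds if $Q(x)\to m^2>\theta^2$ at infinity.

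\subsection{Lorentz transformation}

Let $\Omega=0$, $\gamma=(1-|v|^2)^{-1/2}$ and $\tau(x)=\gamma^2v\cdot x$. By the chain rule, the substitution
\begin{equation}\label{sub}
\psi(t,x)=u(t-\tau(x),x)
\end{equation}
transforms the operator in \eqref{second} into $\gamma^2\partial_t^2+L$. So we consider the static equation
\begin{equation}\label{stat}
\gamma^2\ddot u+Lu=0 .
\end{equation}
It defines a group $U_0(t)$ on the states $Z=(u,\dot u)\in\cV$, which preserves the energy
$$
[Z,Z]_0=\gamma^2\|\dot u\|_{L^2}^2+\langle Lu,u\rangle .
$$

\begin{pro}\label{pLor}
Let $\Omega=0$ and let \eqref{P} hold. There is a bounded invertible operator $\Gamma:\cV\to\cV$ such that
\begin{equation}\label{Gam}
U(t)\Gamma=\Gamma U_0(t),\qquad[\Gamma Z,\Gamma Z]=[Z,Z]_0 .
\end{equation}
For every $Z\in\cV$, the first components $\psi$ of $U(t)\Gamma Z$ and $u$ of $U_0(t)Z$ satisfy \eqref{sub} in $L^2_{\rm loc}(\R^{1+n})$.
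\end{pro}

\begin{proof}
\emph{Step i)} Call a solution $\psi$ of \eqref{second} regular if $\partial_t^k\psi\in H^2_{\rm loc}(\R^{1+n})$ for all $k$, and its support meets each slab $|t|\le{\rm const}$ in a compact set. We use the same term for \eqref{stat}. The Cauchy data of regular solutions are dense in $\cV$: it suffices to mollify in time the solutions with compactly supported data.

In the coordinates $t$ and $x'=x+vt$, the principal part of \eqref{second} is $\partial_t^2-\Delta_{x'}$, and
$$
t-\tau(x)=\gamma^2(t-v\cdot x').
$$
Thus the level sets of both $t$ and $t-\tau(x)$ are spacelike. By finite speed of propagation, the support of a regular solution of either equation meets the slabs of both families in compact sets. The substitution \eqref{sub} also commutes with $\partial_t$. Hence it is a bijection between the regular solutions of the two equations. Let $\Gamma:Z\mapsto X$ be the induced map of the Cauchy data at $t=0$. It intertwines the groups.

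\emph{Step ii)} For regular $u$ we have $\partial_t\varepsilon+\operatorname{div}j=0$, where
$$
\varepsilon=\gamma^2|\dot u|^2+|\nabla u|^2-|v\cdot\nabla u|^2+u^*Qu,\qquad
j=-2\rRe\,\dot u^*\big(\nabla u-v\,(v\cdot\nabla u)\big).
$$
The fluxes through the hyperplanes $t=0$ and $t=-\tau(x)$ are equal. The first is $[Z,Z]_0$. The second is the integral over $x$ of
$$
\varepsilon+\nabla\tau\cdot j=\varepsilon-2\rRe\,\dot u^*(v\cdot\nabla u)
=|\dot\psi|^2+|\nabla\psi|^2-|v\cdot\nabla\psi|^2+\psi^*Q\psi ,
$$
with $\psi$ taken at $t=0$. Here we used $\dot\psi=\dot u$, $\nabla\psi=\nabla u-\gamma^2v\dot u$ and $1+\gamma^2|v|^2=\gamma^2$. Since $\dot\psi=\pi+G\psi$, this integral equals $[X,X]$.

\emph{Step iii)} Choose $R$ so large that the norms of the $y_j$ in $L^2(|x|>R)$ are small. Absorbing their contribution in \eqref{coer}, we get
$$
\|X\|^2\le c\,[X,X]+c'\int_{|x|<R}|\psi(0,x)|^2dx .
$$
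By Step ii), $[X,X]\le c\|Z\|^2$. The Sobolev inequality in the variable $t$ gives
$$
\int_{|x|<R}|u(-\tau(x),x)|^2dx\le c\int_{|t|\le\gamma^2R}\big(\|u(t)\|_{L^2}^2+\|\dot u(t)\|_{L^2}^2\big)dt\le c\|Z\|^2 .
$$
Hence $\|X\|\le c\|Z\|$. Inequality \eqref{coer} also holds for $[\cdot,\cdot]_0$, so the same argument gives $\|Z\|\le c\|X\|$. Thus $\Gamma$ extends to an isomorphism of $\cV$. Relations \eqref{Gam} and \eqref{sub} pass to the limit.
\end{proof}

\section{Orthogonal eigenfunction expansion}

Below $(\Sigma,\mu)$ is a $\sigma$-finite measure space with separable $L^2(\Sigma,\mu)$, and $\om=\om(\xi)$ is a real measurable function on it. We put $\Sigma_M=\{\xi:|\om(\xi)|\le M\}$. The weighted spaces $L^2_{-s}$ and $\cV_{-s}$ have the norms $\|\langle x\rangle^{-s}\psi\|_{L^2}$ and $\|\langle x\rangle^{-s}(\psi,\nabla\psi,\pi)\|_{L^2}$. A generalized eigenfunction is a solution of the eigenvalue equation in the sense of distributions. In the next two lemmas $\Omega$ is arbitrary.

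\begin{lemma}\label{lell}
There is $k=k(n)$ such that, for $X\in D(A^k)$, the functions $\psi,\nabla\psi,\pi$ are continuous and bounded by $c\sum_{j\le k}\|A^jX\|$.
\end{lemma}

\begin{proof}
Let $\psi_j\in H^1$ be the first component of $A^jX$, and let $L_0=1-\Delta+(v\cdot\nabla)^2$. By \eqref{second},
$$
L_0\psi_j=-\psi_{j+2}+2G\psi_{j+1}-(L-L_0)\psi_j .
$$
The operators $G$ and $L-L_0$ are of first order with bounded coefficients, and $L_0^{-1}:L^a\to W^{2,a}$ is bounded for $1<a<\infty$. So $\psi_j,\psi_{j+1},\psi_{j+2}\in W^{1,a}$ implies $\psi_j\in W^{2,a}$. If $a\le n$, then $W^{2,a}\subset W^{1,a'}$ with $1/a'=1/a-1/(2n)$. Starting from $a=2$, after finitely many steps we obtain $\psi_0,\psi_1\in W^{2,a}$ with $a>n$, together with the norm bounds. The Sobolev embedding and the identity $\pi=\psi_1-G\psi_0$ finish the proof.
\end{proof}

\begin{lemma}\label{lker}
Let $T:L^2(\Sigma,\mu)\to\cV$ be bounded, with $U(t)T=Te^{-i\om t}$. Then there is a measurable family $b_\xi$, unique up to a null set, such that $Ab_\xi=-i\om(\xi)b_\xi$ and, for all $M<\infty$ and $s>n/2$,
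\begin{equation}\label{ker}
\int_{\Sigma_M}\|b_\xi\|^2_{\cV_{-s}}d\mu<\infty,\qquad
TF=\int_{\Sigma_M}F(\xi)\,b_\xi\,d\mu\quad\text{for }F\in L^2(\Sigma_M,\mu).
\end{equation}
The last integral converges absolutely in $\cV_{-s}$.
\end{lemma}

\begin{proof}
For $F\in L^2(\Sigma_M)$ we have $A^kTF=T((-i\om)^kF)$. By Lemma \ref{lell}, the values at a point $x$ of the components $\psi,\nabla\psi,\pi$ of $TF$ are linear functionals of $F$, bounded uniformly in $x$. Let $F_j$ be an orthonormal basis in $L^2(\Sigma_M)$. Bessel's inequality gives
$$
\sum_j\|TF_j\|^2_{\cV_{-s}}\le c(M)\int\langle x\rangle^{-2s}dx<\infty .
$$
Hence $b_\xi=\sum_j\overline{F_j(\xi)}\,TF_j$ converges in $L^2(\Sigma_M;\cV_{-s})$ and satisfies \eqref{ker}. The absolute convergence follows from the Cauchy--Schwarz inequality. Pairing \eqref{ker} with a countable dense set of test functions shows that $b_\xi$ is unique, and so independent of $M$ and $s$. Pairing the identity $ATF=T(-i\om F)$ with the same set gives the eigenvalue equation for almost all $\xi$.
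\end{proof}

\begin{definition}\label{dexp}
The operator $A$ \emph{admits an ordinary expansion} if $\cV=\cV_d+\Ran T$, where $\cV_d$ is a finite dimensional invariant subspace and $T$ is as in Lemma \ref{lker}.
\end{definition}

By Lemma \ref{lker}, this is the precise meaning of \eqref{exp} with $C\in L^2(\Sigma,\mu)$.

Now let $\Omega=0$ and let \eqref{P} hold. Take \emph{any} spectral representation of the positive part of $L$. This is an isometry $\cF$ of a space $L^2(\Sigma_0,\nu)$ onto $\{y_1,\dots,y_\kappa\}^\perp$ such that $L\cF=\cF\lambda$, where $\lambda=\lambda(\eta)\ge\delta>0$. The eigenfunctions $e_\eta$ of $L$ are defined by
\begin{equation}\label{eeta}
\cF f=\int f(\eta)\,e_\eta\,d\nu(\eta)\quad\text{in }L^2_{\rm loc},
\end{equation}
for $f\in L^2(\Sigma_0,\nu)$ supported where $\lambda$ is bounded. They are unique up to a null set. Their existence is classical and will also follow from the proof of Theorem \ref{tmain}. Put
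\begin{equation}\label{Sig}
\Sigma=\Sigma_0\times\{+,-\},\qquad\xi=(\eta,\pm),\qquad\om(\xi)=\pm\sqrt{\lambda(\eta)}/\gamma ,
\end{equation}
and let $\mu=\nu$ on each of the two copies of $\Sigma_0$. For $C\in L^2(\Sigma,\mu)$ the function
\begin{equation}\label{uC}
u(t)=\cF\sum_\pm\frac{e^{-i\om(\cdot,\pm)t}\,C(\cdot,\pm)}{\sqrt{2\lambda}}
\end{equation}
solves \eqref{stat}. Set $T_0C=(u(0),\dot u(0))$. The parallelogram identity gives
$$
[T_0C,T_0C]_0=\int|C|^2d\mu .
$$
Thus $T_0$ is an isomorphism onto the space of states whose two components are orthogonal to all $y_j$. The states $(y_j,0)$ and $(0,y_j)$ span an invariant complement $\cV_d^0$, which is orthogonal to $\Ran T_0$ with respect to $[\cdot,\cdot]_0$.

\section{Non-orthogonal eigenfunction expansion}

We keep the notation \eqref{eeta}--\eqref{uC}, and set $\cV_d=\Gamma\cV_d^0$. By Proposition \ref{pLor}, this space has dimension $2\kappa$ and is spanned by the Cauchy data of the solutions
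$$
e^{\pm\sqrt{-\lambda_j}\,(t-\tau(x))/\gamma}\,y_j(x)\quad(\lambda_j<0),\qquad\quad
y_j(x),\ \ (t-\tau(x))\,y_j(x)\quad(\lambda_j=0).
$$
Define
\begin{equation}\label{axi}
a_\xi=\begin{pmatrix}\phi_\xi\\-i\om\phi_\xi-v\cdot\nabla\phi_\xi\end{pmatrix},\qquad
\phi_\xi(x)=\frac{e^{i\gamma^2\om\,v\cdot x}\,e_\eta(x)}{\sqrt{2\lambda(\eta)}} .
\end{equation}
We can now state our main result.

\begin{theorem}\label{tmain}
Let $\Omega=0$, $|v|<1$, and let $Q\in L^\infty(\R^n)$ be Hermitian. Then $A$ admits an ordinary expansion if and only if \eqref{P} holds. Under this condition:
\smallskip

\noindent i) The functions \eqref{axi} satisfy $Aa_\xi=-i\om(\xi)a_\xi$ for almost all $\xi$. For each $X(0)\in\cV$ there are unique $X_d\in\cV_d$ and $C\in L^2(\Sigma,\mu)$ such that
\begin{equation}\label{conv}
\sup_{t\in\R}\Big\|X(t)-U(t)X_d-\int_{\Sigma_M}e^{-i\om t}C(\xi)\,a_\xi\,d\mu\Big\|\to0,\qquad M\to\infty .
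\end{equation}
The map $X(0)\mapsto(X_d,C)$ is an isomorphism of $\cV$ onto $\cV_d\oplus L^2(\Sigma,\mu)$, and
$$
[X(0),X(0)]=[X_d,X_d]+\int|C|^2d\mu .
$$
ii) For $s>n/2$ the integral in \eqref{conv} converges absolutely in $\cV_{-s}$.
\smallskip

\noindent iii) For $s\le n/2$ there are $M$ and $X(0)\in\cV$ with $\int_{\Sigma_M}|C(\xi)|\,\|\phi_\xi\|_{L^2_{-s}}\,d\mu=\infty$.
\end{theorem}

\begin{proof}
The orbits in $\Ran T$ are bounded for every $T$ as in Lemma \ref{lker}. So the necessity of \eqref{P} follows from Proposition \ref{pnec}. Assume \eqref{P}.

\emph{i), ii)} Put $T=\Gamma T_0$. By Proposition \ref{pLor}, $U(t)T=Te^{-i\om t}$ and $[TC,TC]=\int|C|^2d\mu$. Also $\cV$ is the direct sum of the closed subspaces $\cV_d$ and $\Ran T$, which are orthogonal with respect to the energy form. Write $X(0)=X_d+TC$, and let $b_\xi$ be the kernel of $T$ from Lemma \ref{lker}. With $b_\xi$ in place of $a_\xi$, the norm in \eqref{conv} is at most $c\|C\|_{L^2(\Sigma\setminus\Sigma_M)}$, and ii) holds.

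It remains to prove that $b_\xi=a_\xi$. Let $b^1_\xi$ be the first component of $b_\xi$, and let $C$ be supported in $\Sigma_M$. By \eqref{ker} and \eqref{sub}, the solution \eqref{uC} satisfies
$$
u(t,x)=\int e^{-i\om(t+\tau(x))}C(\xi)\,b^1_\xi(x)\,d\mu
$$
for almost all $(t,x)$. Both sides are continuous in $t$ with values in $L^2_{\rm loc}$, so we may put $t=0$. Taking $C$ supported on one copy of $\Sigma_0$, we see that
$$
e_\eta=\sqrt{2\lambda}\,e^{-i\om\tau}\,b^1_{(\eta,\pm)}
$$
satisfies \eqref{eeta} for either sign. By uniqueness of $e_\eta$, we get $b^1_\xi=\phi_\xi$. The first row of $Ab_\xi=-i\om b_\xi$ then gives the second component in \eqref{axi}.

\emph{iii)} Take $\varphi\in C_0^\infty((0,1)^n)$ with $\|\varphi\|_{L^2}=1$, and let $\varphi_l=\varphi(\cdot-l)$ for $l\in\mathbb Z^n$. The norms $\|L\varphi_l\|_{L^2}$ are bounded, and $\langle\varphi_l,y_j\rangle\to0$ as $|l|\to\infty$. Hence there is $E$ such that, for all large $|l|$,
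$$
\int_{\lambda\le E}|\langle\varphi_l,e_\eta\rangle|^2d\nu=\|1_{(0,E]}(L)\varphi_l\|_{L^2}^2\ge\frac12 .
$$
The $\varphi_l$ are supported in disjoint unit cubes, so
$$
\|e_\eta\|^2_{L^2_{-s}}\ge c\sum_l\langle l\rangle^{-2s}|\langle\varphi_l,e_\eta\rangle|^2 .
$$
For $s\le n/2$ the series $\sum\langle l\rangle^{-2s}$ diverges. Thus the function $\xi\mapsto\|\phi_\xi\|_{L^2_{-s}}$ is not in $L^2(\Sigma_M)$ for $M=\sqrt E/\gamma$. Its product with some $C\in L^2(\Sigma_M)$ is then not integrable, and we take $X(0)=TC$.
\end{proof}

\begin{remark}
For the Ginzburg--Landau kink one may take for $\cF$ the usual distorted Fourier transform. Then $\nu$ is the counting measure on the positive eigenvalues plus a multiple of the Lebesgue measure in the wave number, and \eqref{exp} is a finite sum plus an integral in $d\om$. For $v=0$ and odd data this gives the main theorem of \cite{KK14}, without the nonresonance condition and for all $s>1/2$. For general $Q$ the measure $\nu$ may have a singular part, and no continuity of $a_\xi$ in $\xi$ is asserted.
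\end{remark}

We turn to arbitrary $\Omega$. By the spectral theorem, identify the space $\cH$ of Lemma \ref{lKr} with some $L^2(\Sigma,\mu)$, so that $H$ is multiplication by $\om(\xi)$. Let $b_\xi$ be the kernel of $T$. On the set $\Sigma'=\{\xi:r(\om(\xi))\ne0\}$ put
\begin{equation}\label{agen}
a_\xi=\frac{b_\xi}{\sqrt{r(\om)}},\qquad C(\xi)=\frac{(T^+X(0))(\xi)}{\sqrt{r(\om)}} .
\end{equation}

\begin{theorem}\label{tfp}
Let \eqref{P} hold, with arbitrary $v$ and $\Omega$ as in the Introduction. Then the functions \eqref{agen} satisfy $Aa_\xi=-i\om(\xi)a_\xi$ and $\int_{\Sigma'}r(\om)|C|^2d\mu\le c\|X(0)\|^2$. For all $X(0)\in\cV$ and $t\in\R$,
$$
\Big\|X(t)-\sum_ke^{-i\om_kt}Y_k(t)-\int_{\Sigma'\cap\Sigma_M}\{e^{-i\om t}\}\,C(\xi)\,a_\xi\,d\mu\Big\|\to0,\qquad M\to\infty .
$$
Here $\{e^{-i\om t}\}$ is defined by \eqref{fp}, and $Y_k$ are the polynomials of Proposition \ref{pspec}. The integral converges absolutely in $\cV_{-s}$ for every $s>n/2$.
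\end{theorem}

\begin{proof}
The integrand is $F(\xi)b_\xi$, where $F=h_t(\om)\,T^+X(0)\in L^2(\Sigma,\mu)$ vanishes outside $\Sigma'$. By Lemma \ref{lker}, the integral converges absolutely and equals $T(1_{\Sigma_M}F)$. This tends to $TF$ in $\cV$, and \eqref{srep} completes the proof.
\end{proof}

If no real $\om_k$ is an accumulation point of $\sigma(H)$, then for short intervals in \eqref{fp} we have $\{e^{-i\om t}\}=e^{-i\om t}$ almost everywhere on $\Sigma'$. In general the regularization cannot be omitted; see Appendix B.

\section{Pointwise convergence}

In this section $n=1$, $\Omega=0$, and \eqref{P} holds. Let
$$
(\psi_M,\pi_M)(t)=U(t)X_d+\int_{\Sigma_M}e^{-i\om t}C(\xi)\,a_\xi\,d\mu .
$$
This state lies in $H^2\oplus H^1$, so $\psi_M,\psi_M',\pi_M$ are continuous in $x$. By \eqref{conv} and the embedding $H^1\subset L^\infty$, we have $\psi_M\to\psi$ uniformly on $\R^2$. To treat $\psi_M'$ and $\pi_M$ we use the Riemann invariants $\pi\pm\psi'$. Fix a sign, and put
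$$
WX=\pi\pm\psi',\qquad c_\pm=v\pm1,\qquad D=ic_\pm\partial_x,\qquad KX=-iQ\psi .
$$
A direct computation gives
\begin{equation}\label{WA}
W\cA=DW+K .
\end{equation}
The operator $\cA$ is selfadjoint in $\cV_c=\Ran T$ with the energy scalar product. Denote its spectral projections by $E(\cdot)$, and those of $D$ in $L^2$ by $\Pi(\cdot)$. Let $E_M=E([-M,M])$ and $\Pi_M=\Pi([-M,M])$. Thus $\Pi_Mf$ is the Fourier integral of $f$ over $|k|\le M/(1\pm v)$.

\begin{lemma}\label{lequi}
For $X\in\cV_c$ and $M\ge3$,
$$
\|WE_MX-\Pi_MWX\|_{L^\infty}\le cM^{-1/2}\|X\|+c\,\|E(\{|\om|\ge M-3\})X\| .
$$
\end{lemma}

\begin{proof}
We use the energy norm on $\cV_c$. Let $E_j'=E([j,j+1))$ for $j\in\mathbb Z$, so that $\|(\cA-j)E_j'\|\le1$. The first component of $AY$ has $L^2$-norm at most $c\|Y\|$. Applying this to $Y=A^{-1}E'_jX$, we obtain
$$
\|KE_j'\|\le c/\langle j\rangle .
$$
We have the expansion, convergent in $L^2$,
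$$
WE_MX-\Pi_MWX=\sum_j\big[(1-\Pi_M)WE_M-\Pi_MW(1-E_M)\big]E_j'X .
$$
Put $\delta_j=\big||j|-M\big|$.

Suppose $\delta_j<2$. By \eqref{WA}, the $j$-th term $f$ satisfies $\|f\|_{L^2}+\|(D-j)f\|_{L^2}\le c\|E_j'X\|$. The Sobolev inequality for $e^{ijx/c_\pm}f$ gives $\|f\|_{L^\infty}\le c\|E'_jX\|$. There are at most eight such $j$, and they produce the second term of the estimate.

Suppose $\delta_j\ge2$. Up to sign, the $j$-th term is $\Xi X$, where $\Xi=\Pi(I)WE_j'$ and $I$ is either $[-M,M]$ or its complement, with $\operatorname{dist}(j,I)=\delta_j$. By \eqref{WA},
$$
(D-j)\Xi=\Xi(\cA-j)E_j'-\Pi(I)KE_j' .
$$
Since $\|\Xi\|\le\frac12\|(D-j)\Xi\|$, it follows that $\|(D-j)\Xi\|\le2\|KE_j'\|$. The Cauchy--Schwarz inequality for the Fourier integral now gives
$$
\|\Xi X\|_{L^\infty}\le c\,\delta_j^{-1/2}\|(D-j)\Xi X\|_{L^2}\le c\,\delta_j^{-1/2}\langle j\rangle^{-1}\|E_j'X\| .
$$
Finally, $\sum_{\delta_j\ge2}\delta_j^{-1}\langle j\rangle^{-2}\le c/M$ and $\sum_j\|E'_jX\|^2=\|X\|^2$. These give the first term of the estimate.
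\end{proof}

Let $\mathcal Z_\pm$ be the set of points where the symmetric partial Fourier integrals of $\pi(0)\pm\psi'(0)\in L^2(\R)$ diverge. Both sets have measure zero by Carleson's theorem \cite{Car}; see \cite{LT} for its form on the line.

\begin{theorem}\label{tpoint}
Let $n=1$, $\Omega=0$, $X(0)\in\cV$, and let \eqref{P} hold. Then $(\psi_M,\psi_M',\pi_M)(t,x)$ converges as $M\to\infty$ if and only if
$$
x+(v+1)t\notin\mathcal Z_+\qquad\text{and}\qquad x+(v-1)t\notin\mathcal Z_- .
$$
In particular, for every $t$ it converges to $(\psi,\psi',\pi)(t,x)$ for almost all $x$, and for every $x$ it converges for almost all $t$.
\end{theorem}

\begin{proof}
Let $w(t)=WX(t)$. By \eqref{WA}, $\dot w=c_\pm w'-Q\psi$. Hence
$$
w(t,x)=w(0,x+c_\pm t)+z(t,x),\qquad z(t)=-\int_0^te^{c_\pm t'\partial_x}\,Q\psi(t-t')\,dt' .
$$
Since $Q\psi\in C^1(\R,L^2)$, we have $z\in C^1(\R,L^2)$. Then $c_\pm z'=\dot z+Q\psi$ shows that $z\in C(\R,H^1)$. Also $WU(t)X_d\in C(\R,H^1)$.

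For $f\in H^1$ we have $\|f-\Pi_Mf\|_{L^\infty}\le cM^{-1/2}\|f\|_{H^1}$. We apply this to $z(t)$ and $WU(t)X_d$, and we apply Lemma \ref{lequi} to $U(t)TC$. The result is
$$
(\pi_M\pm\psi_M')(t,x)-(\Pi_Mw(0))(x+c_\pm t)\to z(t,x),
$$
uniformly for $x\in\R$ and bounded $t$. Using both signs, we obtain the criterion. The limit is identified by \eqref{conv}. The last assertion holds because $c_\pm\ne0$.
\end{proof}

\section{Symplectic normalization}

The following formulas hold in the setting of either Theorem \ref{tmain} or Theorem \ref{tfp}. In the first case we put $r=1$ and $T^+X(0)=C$. Then the second and the fourth identities \eqref{TT} remain true.

Let $X(0)$ have compact support. Substituting \eqref{ker} into $[TF,X(0)]=(F,T^+X(0))$ and using $Ba_\xi=i\om Ja_\xi$, we find the coefficients:
$$
C(\xi)=[X(0),a_\xi]=-i\om(\xi)\,\langle X(0),Ja_\xi\rangle .
$$
Next, let $X_j=\int C_j(\xi)a_\xi\,d\mu$ for $j=1,2$. Here $C_j\in L^2$ are supported where $\om$ is bounded and separated from $0$ and from the zeros of $r$. The identity $T^+T=r(H)$ gives $[X_1,X_2]=\int C_1\overline{C_2}\,d\mu$. Since $JX_2=-iB\int\om^{-1}C_2a_\xi\,d\mu$, we obtain
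$$
\langle X_1,JX_2\rangle=i\int\om^{-1}C_1\overline{C_2}\,d\mu .
$$
Thus the functions $\tilde a_\xi=|\om|^{1/2}a_\xi$ satisfy
$$
\langle\tilde a_\xi,J\tilde a_{\xi'}\rangle=i\operatorname{sgn}\om\;\delta_\mu(\xi,\xi'),
$$
where $\delta_\mu$ is the kernel of the identity in $L^2(\Sigma,\mu)$. This is the normalization used for the Fermi Golden Rule in \cite{KK11,KK14}.

\appendix

\section{Necessity of the spectral condition}

\begin{pro}\label{pnec}
Let $\Omega=0$, and suppose that $\sigma_{\rm ess}(L)$ contains a point $\lambda_0\le0$. Then the space $\cV_b=\{X:\sup_t\|U(t)X\|<\infty\}$ has infinite codimension in $\cV$.
\end{pro}

\begin{proof}
Suppose that the codimension is finite. With the norm $\sup_t\|U(t)X\|$, the space $\cV_b$ is a Banach space continuously embedded in $\cV$. Hence it is closed, and $\|U(t)X\|\le c_1\|X\|$ on $\cV_b$ by the open mapping theorem.

Fix $\ell\ge1$. All constants below are independent of $\ell$. The projection onto $\cV_b^\perp$ has finite rank, so its norm on the states supported in $|x|\ge R$ tends to zero as $R\to\infty$. Hence, for any $c_0$ there is $R=R(c_0\ell)$ such that
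\begin{equation}\label{far}
\|U(t)Y\|\le(c_1+1)\|Y\|\qquad\text{if }|t|\le2c_0\ell\text{ and }\operatorname{supp}Y\subset\{|x|\ge R\}.
\end{equation}

Let $f\in L^2$ be supported in $|x|\ge R$. Let $u$ solve
$$
\gamma^2\ddot u+Lu=1_{[0,\ell]}(t)f,\qquad u=0\ \text{ for }t<0 .
$$
Partition $\R^n$ into cubes $\square$ of side $\ell$ with centers $x_\square$, and let $u_\square$ be the solution with $f$ replaced by $1_\square f$. For $0\le t\le\ell$ it is supported in $|x-x_\square|\le c\ell$. So these supports have bounded overlap.

Put $\psi_\square(t,x)=u_\square(t-\tau(x-x_\square),x)$. This function solves \eqref{second} with a right-hand side $F_\square$ supported in $|t|\le c_0\ell$, $|x|\ge R$, and
$$
\|F_\square\|^2_{L^2(\R^{1+n})}=\ell\,\|f\|^2_{L^2(\square)} .
$$
Here $c_0$ depends only on $n$ and $v$. We take it so large that the part of $\operatorname{supp}u_\square$ in $0\le t\le\ell$ is also mapped into $|t|\le c_0\ell$.

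The function $\psi_\square\in H^1_{\rm loc}$ is supported in the forward light cone of $\operatorname{supp}F_\square$. By uniqueness for the Cauchy problem, applied after mollification in $t$, it is given by Duhamel's formula. Then \eqref{far} yields
$$
\int_0^\ell\|u_\square(t)\|_{L^2}^2dt\le\int_{|t|\le c_0\ell}\|\psi_\square(t)\|_{L^2}^2dt\le c\,\ell^2\|F_\square\|_{L^2}^2 .
$$
Summing over the cubes, we obtain
\begin{equation}\label{l3}
\int_0^\ell\|u(t)\|_{L^2}^2dt\le c\,\ell^3\|f\|_{L^2}^2 .
\end{equation}

On the other hand, for $0\le t\le\ell$,
$$
u(t)=\theta_t(L)f,\qquad \theta_t(\lambda)=\frac{1-\cos(t\sqrt\lambda/\gamma)}{\lambda}.
$$
Take a normalized, weakly null Weyl sequence $f_j$ for $L$ at $\lambda_0$. It is bounded in $H^2$, so it tends to zero in $H^1_{\rm loc}$. After a cutoff we may assume that $f_j$ is supported in $|x|\ge R$. Then
$$
\|\theta_t(L)f_j\|_{L^2}\to\theta_t(\lambda_0)\ge t^2/(2\gamma^2).
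$$
Now \eqref{l3} and Fatou's lemma give $\ell^5\le c\,\ell^3$, which is false for large $\ell$.
\end{proof}

\section{A system without an ordinary expansion}

Let $n=1$, $N=2$, $v=0$ and $h(x)=1/\cosh x$. Put
$$
\Omega=\begin{pmatrix}-3h^2&h\\h&0\end{pmatrix},\qquad\Theta=2+\Omega,\qquad Q=\Theta^2+\diag(1-2h^2,-1).
$$
At infinity $\Omega\to0$ and $Q\to\diag(5,3)$ exponentially. Hence $\sigma_{\rm ess}(L)=[3,\infty)$, and \eqref{P} holds.

\begin{pro}
For this system, all root vectors of $A$ and all states with bounded orbits lie in one closed hyperplane of $\cV$. In particular, $A$ admits no ordinary expansion.
\end{pro}

\begin{proof}
The equation $\cA X=2X$ means that $\pi=-i\Theta\psi$ and $(S-\Theta^2)\psi=0$, where
$$
S-\Theta^2=\diag(-\partial_x^2+1-2h^2,\ -\partial_x^2-1).
$$
So the eigenspace is spanned by $a=(\phi,-i\Theta\phi)$ with $\phi=(h,0)$. By \eqref{en},
$$
[a,a]=4\langle\Theta\phi,\phi\rangle=4\int(2h^2-3h^4)\,dx=0,
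$$
because $\int h^2dx=2$ and $\int h^4dx=4/3$.

The equation $(\cA-2)X=a$ implies $(S-\Theta^2)\psi=2\Theta\phi$. Its second row is $-\psi_2''-\psi_2=2h^2$. This has no solution in $L^2$, since $\int e^{ix}h^2dx=\pi/\sinh(\pi/2)\ne0$. Thus the root space of $\cA$ at $2$ is $\C a$.

Consider the hyperplane $[X,a]=0$. It is proper because $Ba=2iJa\ne0$, and it contains $a$. It contains the root vectors for all other eigenvalues, since $\cA$ is symmetric with respect to the form. Finally, let $X$ have a bounded orbit. The averages
$$
\frac1\ell\int_0^\ell e^{2it}U(t)X\,dt
$$
have a weak limit point $Y$ as $\ell\to\infty$. It is fixed by the group $e^{2it}U(t)$, so $Y\in\C a$. Since $[e^{2it}U(t)X,a]=[X,a]$ for all $t$, we conclude that $[X,a]=[Y,a]=0$.
\end{proof}

\end{document}
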